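# The optimal efficiency of dose-combination designs, and a Partial Ordering Continual Reassessment Method that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase I combination designs are judged by their proportion of correct selection (PCS) of a maximum tolerated combination (MTC). Existing theory addresses whether the PCS tends to one. We determine how fast it can do so, for any number of agents and any partial ordering. Let $\theta_0$ be the target toxicity, let $\Delta$ be the gap between acceptable and unacceptable toxicities, and let $m$ be the largest number of corners of a toxicity contour. Over all adaptive designs with $n$ patients, the smallest worst-case error probability decays exponentially in $n$ at the rate
$$\frac{m-1}{m^2}\cdot\frac{\Delta^2}{2\theta_0(1-\theta_0)},$$
up to an explicit factor that tends to one as the toxicity margin shrinks. In this limit, not knowing the complete ordering multiplies the required sample size by $m^2/\{4(m-1)\}$, which is $25/16$ on a $3\times3$ grid. The rate is attained by a simple, coherent rule that needs no list of orderings. For a point target, this rule coincides with the Partial Ordering Continual Reassessment Method (POCRM) under a step working model, for any set of orderings that covers all order-scenarios. On an $r\times c$ grid, the smallest such set has exactly $\binom{r+c-2}{r-1}$ orderings.

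## 1 Introduction

A phase I combination trial looks for doses of several agents whose joint toxicity probability is near a target. Toxicity is assumed to increase with the dose of each agent, which orders the combinations only partially. The POCRM (Wages et al., 2011) handles this by fitting the Continual Reassessment Method (CRM; O'Quigley et al., 1990) under several complete orderings and following the best fit.

Consistency of the CRM was studied by Shen and O'Quigley (1996) and Cheung and Chappell (2002). Chen and Mozgunov (2024) gave conditions for the POCRM and used them to choose its orderings and skeleton. Convergence results also exist for interval designs (Lin and Yin, 2017) and for the semiparametric method (Clertant et al., 2022).

Three questions remain. First, the skeleton conditions of Chen and Mozgunov are checked scenario by scenario, whereas a trial needs one specification for all scenarios. Second, their orderings are selected from a complete list, and they leave open what to do when that list is too long. Third, consistency does not measure efficiency. Efficiency is assessed by simulation against a complete-information benchmark (Mozgunov et al., 2022), which real designs sometimes exceed (Chen and Mozgunov, 2024, Section 2). To our knowledge, the best achievable rate of convergence of the PCS has not been determined for combination trials.

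Related problems have been studied in sequential analysis. For totally ordered doses, Garivier et al. (2017) treat trials with a random sample size. For a fixed sample size, Cheshire et al. (2021) find the error rate of classifying such doses about a threshold, up to universal constants. For adaptive testing of more than two hypotheses, Nitinawarat et al. (2013) give general upper and lower bounds on the rate, which need not agree. Castañón (1995) considers the search for one distinguished object among unordered ones, and shows that sampling the most likely object is Bayes optimal under a symmetry assumption. Our allocation rule extends that idea to partial orderings. Sampling where the evidence is weakest also underlies the algorithm of Locatelli et al. (2016).

In this work, we bound the efficiency of every design and construct a design that meets the bound (Section 4). We then show that this design is a POCRM, and solve the ordering specification problem for two agents (Section 5). The main difficulty is that the number of possible contours can be exponential and the estimated contour moves during the trial. We prove that, despite this, only the corners of a single contour affect the optimal rate.

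## 2 Motivating setting

Table 1 shows scenario 5 of Chen and Mozgunov (2024), with target $0.30$. They found that the six commonly used orderings perform particularly poorly here.

| | $a_1$ | $a_2$ | $a_3$ |
|---|---|---|---|
| $b_3$ | 0.45\* | 0.50 | 0.55 |
| $b_2$ | 0.25\* | **0.30**\* | 0.40 |
| $b_1$ | 0.15 | 0.20\* | 0.35\* |

*Table 1: True toxicity probabilities. The MTC is in bold, and stars mark the corners of the contour.*

Three combinations lie below the target. The staircase separating them from the rest has five corners. Any one of the five could be the MTC without changing the classification of the other eight combinations. Monotonicity therefore cannot separate these five possibilities, and the patients must be shared among them.

With a known complete ordering, a contour has at most two corners. We show that the difference between five and two accounts for the whole asymptotic cost of the unknown ordering on this grid.

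## 3 Background

### 3.1 Scenarios and designs

Let $\mathcal D$ be a partially ordered set of $k\ge2$ combinations. A *scenario* is a non-decreasing function $R:\mathcal D\to[0,1]$. Patients enter one at a time. Patient $t$ receives $x_t$ and, given the past, has a toxicity ($Y_t=1$) with probability $R(x_t)$. A *design* is any rule, possibly randomised, that chooses each $x_t$ from the earlier data and recommends a combination $\hat x$ after $n$ patients.

Fix $0\le\gamma<\delta<\min(\theta_0,1-\theta_0)$ and put $\Delta=\delta-\gamma$.

**Definition 1 (Separated scenarios).** A combination $x$ is an *MTC* if $|R(x)-\theta_0|\le\gamma$. It is *low* if $R(x)\le\theta_0-\delta$, and *high* if $R(x)\ge\theta_0+\delta$. The class $\mathcal S$ consists of the scenarios that have at least one MTC and in which every other combination is low or high.

All 19 scenarios of Chen and Mozgunov (2024) belong to $\mathcal S$ with $\gamma=0$ and $\delta=0.05$. Write $v_{\min}$ and $v_{\max}$ for the extreme values of $u(1-u)$ on $[\theta_0-\delta,\theta_0+\delta]$. Both tend to $\theta_0(1-\theta_0)$ as $\delta\to0$.

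### 3.2 Contours and corners

**Definition 2 (Contour).** A *contour* is a set $J\subseteq\mathcal D$ such that $y\in J$ and $x<y$ imply $x\in J$. Its *inner corners* are the maximal elements of $J$, and its *outer corners* are the minimal elements of $\mathcal D\setminus J$. Let $m(J)$ be the total number of corners, and let $m=\max_Jm(J)$.

Contours are also the basis of the design of Mander and Sweeting (2015). Since $k\ge2$, we have $m\ge2$. Throughout, we write
$$\kappa(j)=(j-1)/j^2,$$
which is decreasing for $j\ge2$.

### 3.3 The POCRM

An *ordering* $\mathcal O$ lists $\mathcal D$ in a way that respects the partial ordering. Let $\sigma_{\mathcal O}(x)$ be the position of $x$ in the list. The POCRM fits a one-parameter working model under each included ordering. With equal prior probabilities, it selects the ordering with the largest maximised likelihood. The next patient receives the combination whose fitted toxicity is nearest to $\theta_0$.

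An *order-scenario* is a pair $(I,z)$, where $I$ is a contour and $z$ is one of its outer corners. A set of orderings is *covering* if, for every $(I,z)$, one of them lists the elements of $I$ first and $z$ next. This is the scenario-agnostic criterion of Chen and Mozgunov (2024).

## 4 The efficiency of dose-combination designs

Section 4.1 gives a bound that no design can beat. Section 4.2 introduces a design, and Sections 4.3–4.5 analyse it. All proofs are in the Supplementary Materials at the end of the paper.

Let $B(y;p)=p^y(1-p)^{1-y}$. Define
$$\lambda_\pm(y)=\log\frac{B(y;\theta_0\pm\delta)}{B(y;\theta_0\pm\gamma)},\qquad \eta=\max_{y,\pm}|\lambda_\pm(y)|.$$
Then $\lambda_+(0)<0<\lambda_+(1)$ and $\lambda_-(1)<0<\lambda_-(0)$. Moreover,
$$\lambda_-(y)+\lambda_+(y)\le-\eta'\qquad(y=0,1)\tag{1}$$
for some $\eta'>0$. Indeed, the sum equals $\log\{(p^2-\delta^2)/(p^2-\gamma^2)\}$ with $p=B(y;\theta_0)$.

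### 4.1 A bound for all designs

For a corner $x$ of a contour $J$, define a scenario $R^{J,x}\in\mathcal S$ as follows. Away from $x$, it equals $\theta_0-\delta$ on $J$ and $\theta_0+\delta$ outside $J$. At $x$, it equals $\theta_0-\gamma$ if $x$ is inner and $\theta_0+\gamma$ if $x$ is outer. Its only MTC is $x$.

**Theorem 1 (Bound for all designs).** *Let $J$ be a contour with $j\ge2$ corners. For every design with $n\ge1$ patients, there is a corner $x$ such that, under $R^{J,x}$,*
$$\mathrm{pr}(\hat x\ne x)\ \ge\ \frac1{2j}\exp\left\{-(n+1)\,\kappa(j)\frac{\Delta^2}{2v_{\min}}-\eta\sqrt{2jn}\right\}.$$

The bound applies even to a design that is told $J$. In particular, it applies to the POCRM with any working model, skeleton and orderings.

### 4.2 The frontier rule

Let $L_x^\pm$ be the sum of $\lambda_\pm(Y_t)$ over the patients treated so far at $x$. The *evidence* against $x$ is $e_x=\max(L_x^-,L_x^+)$, so untried combinations have evidence zero.

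We say that $x$ is *flagged low* if $L^-_x>0$, and *flagged high* if $L^+_x>0$. By (1), it cannot be both. A combination is *open* if nothing strictly above it is flagged low and nothing strictly below it is flagged high.

**Definition 3 (Frontier rule).** Treat the next patient at an open combination with the smallest evidence. Keep the current combination if it qualifies, and break other ties in any way. After $n$ patients, recommend $\hat x=x_{n+1}$.

The rule uses neither $n$ nor a list of orderings. Let $\Lambda_t$ be the evidence of $x_{t+1}$ after $t$ patients, which is the smallest evidence among the open combinations.

**Lemma 2 (Properties of the frontier rule).** *The following hold after each patient $t$.*

1. *The combination $x_t$ is open, and no combination flagged high lies below one flagged low.*
2. *Every tried combination other than $x_t$ is flagged. If $x_{t+1}\ne x_t$, then $x_t$ is flagged too.*
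3. *Suppose $\Lambda_t>0$, and let $J_t$ be the smallest contour containing the combinations flagged low. Then all tried combinations are flagged, and the open combinations are exactly the corners of $J_t$. The inner corners are flagged low and the outer corners high.*
4. *The rule is coherent (Cheung, 2005): $x_{t+1}>x_t$ is impossible if $Y_t=1$, and $x_{t+1}<x_t$ is impossible if $Y_t=0$.*

*If ties between untried combinations are always resolved in favour of a minimal one, then no combination is tried before all those below it.*

### 4.3 General partial orderings

**Theorem 3 (Efficiency of the frontier rule).** *There is a constant $C$, depending only on $\theta_0,\gamma,\delta$, such that for every $\mathcal D$, every $R\in\mathcal S$ and every $n\ge1$, the frontier rule satisfies*
$$\mathrm{pr}(\hat x\text{ is not an MTC})\ \le\ \exp\left\{-n\,\kappa(m)\frac{\Delta^2}{2v_{\max}}+Ck\log^2(n+2)\right\}.$$

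Theorems 1 and 3 together give the main result.

**Corollary 4 (Optimal rate).** *Let $\varepsilon_n$ be the infimum over all designs of $\sup_{R\in\mathcal S}\mathrm{pr}(\hat x\text{ is not an MTC})$. Then*
$$\frac{m-1}{m^2}\,\frac{\Delta^2}{2v_{\max}}\ \le\ \liminf_{n\to\infty}\frac{-\log\varepsilon_n}{n}\ \le\ \limsup_{n\to\infty}\frac{-\log\varepsilon_n}{n}\ \le\ \frac{m-1}{m^2}\,\frac{\Delta^2}{2v_{\min}},$$
*and the frontier rule attains the left-hand bound. The ratio of the two bounds is $v_{\max}/v_{\min}=1+O(\delta)$ as $\delta\to0$.*

### 4.4 $r\times c$ dose-combination setting

With two agents, the rule also adapts to the shape of the true contour. For $R\in\mathcal S$, let $m_R$ be the largest value of $m(J)$ over the contours that contain all low combinations and no high ones.

**Theorem 5 (Scenario-specific efficiency).** *On an $r\times c$ grid with $r,c\ge2$, Theorem 3 holds with $\max(3,m_R)$ in place of $m$.*

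Adding or removing one corner creates at most two new corners, so every scenario $R^{J,x}$ has $m_R\le m(J)+2$. Hence, in units of $\Delta^2/\{2\theta_0(1-\theta_0)\}$ and for small $\delta$, the frontier rule achieves at least $\kappa\{m(J)+2\}$ around every contour $J$ at once. By Theorem 1, a design built for $J$ alone cannot exceed $\kappa\{m(J)\}$ on all these scenarios.

On the $3\times3$ grid, $m_R=3$ when the only MTC is the lowest or the highest combination, while $m_R=5$ in Table 1. Thus part of the poor performance seen in the middle of the grid is unavoidable.

### 4.5 Consistency without separation

The next result does not require $R\in\mathcal S$. Put $d(x)=\max_\pm E\{\lambda_\pm(Y)\}$, where $Y$ is Bernoulli with mean $R(x)$.

**Theorem 6 (Scenario-agnostic consistency).** *Let $R$ be any scenario with at least one MTC, and continue the frontier rule indefinitely. If $d(x)>0$, the expected total number of patients ever treated at $x$ is at most*
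$$\{1+\eta+\log(k+1)\}/d(x).$$
*Every low or high combination has $d(x)\ge\Delta^2/(2v_{\max})$. In particular, under every $R\in\mathcal S$, almost surely all but finitely many patients receive an MTC.*

## 5 Ordering specification

### 5.1 Scenario-agnostic specification without a list

Take $\gamma=0$. The *step working model* under ordering $\mathcal O$ has parameter $j\in\{1,\dots,k\}$ and is given by
$$\psi_{\mathcal O}(x,j)=\theta_0+\delta\,\mathrm{sgn}\{\sigma_{\mathcal O}(x)-j\}.$$
It arranges the three point hypotheses of Liu and Yuan (2015) along an ordering.

**Theorem 7 (The frontier rule is a POCRM).** *Consider the POCRM with the step working model, equal prior probabilities and any covering set of orderings. Suppose that it breaks ties as the frontier rule does. Then the two designs make identical allocations.*

Theorems 3, 5 and 6 therefore hold for this POCRM. All covering sets give the same design, and it can be run for any number of agents without constructing a single ordering.

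### 5.2 The smallest number of orderings

Chen and Mozgunov (2024) found by enumeration that six orderings are needed to cover the $3\times3$ grid. The general answer is as follows.

**Theorem 8 (Smallest covering set).** *The smallest covering set for the $r\times c$ grid has exactly $\binom{r+c-2}{r-1}$ orderings.*

The proof is constructive. This number grows exponentially in $\min(r,c)$, so for large grids the form in Definition 3 is preferable.

## 6 Calibration and sample size

The frontier rule has no skeleton to calibrate. Its inputs are $\theta_0$, $\gamma$ and $\delta$, and its rate is governed by $m$, which is easy to compute on a grid. A *level* of a grid is the set of combinations with a given sum of dose indices.

**Proposition 9 (Number of corners).** *For a full grid in any number of agents, $m$ is the sum of the sizes of the two largest levels. In particular, $m=2r-1$ on an $r\times r$ grid with $r\ge2$, and $m=2r$ on an $r\times c$ grid with $r<c$.*

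A known complete ordering has $m=2$. By Corollary 4, an unknown ordering multiplies the required sample size by
$$\kappa(2)/\kappa(m)=m^2/\{4(m-1)\},$$
in the limit where first the error probability and then $\delta$ tend to zero. Table 2 gives some values.

| Grid | $2\times2$ | $2\times3$ | $3\times3$ | $3\times4$ | $4\times4$ | $3\times3\times3$ |
|---|---|---|---|---|---|---|
| Corners $m$ | 3 | 4 | 5 | 6 | 7 | 13 |
| Sample size factor | 9/8 | 4/3 | 25/16 | 9/5 | 49/24 | 169/48 |
| Smallest covering set | 2 | 3 | 6 | 10 | 20 | – |

*Table 2: The cost of an unknown ordering.*

The bounds are informative at realistic margins. For $\theta_0=0.3$, $\gamma=0$ and $\delta=0.05$, the optimal rate on the $3\times3$ grid lies between $0.00087$ and $0.00107$ per patient. With a known ordering, it lies between $0.00137$ and $0.00167$.

## 7 Discussion

The number of corners of a contour determines the best asymptotic efficiency of a combination trial. One coherent design reaches this efficiency, is consistent under all separated scenarios, and is a POCRM whose orderings need not be listed.

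The results have several limits. The two rates in Corollary 4 agree only to first order in $\delta$, and the exact rate at a fixed margin remains open. The guarantees for the POCRM concern the step model. For the usual power model we prove only the limit in Theorem 1. We show that covering is sufficient, and do not claim that it is necessary for consistency. Finally, the rates are asymptotic and we report no simulations. Small-sample behaviour, cohorts and safety stopping rules would need to be assessed before clinical use.

## References

Castañón, D. A. (1995). Optimal search strategies in dynamic hypothesis testing. *IEEE Trans. Syst. Man Cybern.* 25, 1130–1138.

Chen, W. and Mozgunov, P. (2024). Design specification of Partial Ordering Continual Reassessment Method based on consistency conditions. arXiv:2410.21989.

Cheshire, J., Ménard, P. and Carpentier, A. (2021). Problem dependent view on structured thresholding bandit problems. *Proc. ICML*.

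Cheung, Y. K. (2005). Coherence principles in dose-finding studies. *Biometrika* 92, 863–873.

Cheung, Y. K. and Chappell, R. (2002). A simple technique to evaluate model sensitivity in the continual reassessment method. *Biometrics* 58, 671–674.

Clertant, M., Wages, N. A. and O'Quigley, J. (2022). Semiparametric dose finding methods for partially ordered drug combinations. *Statist. Sinica* 32, 1983–2005.

de Bruijn, N. G., van Ebbenhorst Tengbergen, C. and Kruyswijk, D. (1951). On the set of divisors of a number. *Nieuw Arch. Wiskunde* 23, 191–193.

Garivier, A., Ménard, P. and Rossi, L. (2017). Thresholding bandit for dose-ranging: the impact of monotonicity. arXiv:1711.04454.

Lin, R. and Yin, G. (2017). Bayesian optimal interval design for dose finding in drug-combination trials. *Stat. Methods Med. Res.* 26, 2155–2167.

Liu, S. and Yuan, Y. (2015). Bayesian optimal interval designs for phase I clinical trials. *J. R. Stat. Soc. C* 64, 507–523.

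Locatelli, A., Gutzeit, M. and Carpentier, A. (2016). An optimal algorithm for the thresholding bandit problem. *Proc. ICML*.

Mander, A. P. and Sweeting, M. J. (2015). A product of independent beta probabilities dose escalation design for dual-agent phase I trials. *Stat. Med.* 34, 1261–1276.

Mozgunov, P., Paoletti, X. and Jaki, T. (2022). A benchmark for dose-finding studies with unknown ordering. *Biostatistics* 23, 721–737.

Nitinawarat, S., Atia, G. and Veeravalli, V. V. (2013). Controlled sensing for multihypothesis testing. *IEEE Trans. Automat. Control* 58, 2451–2464.

O'Quigley, J., Pepe, M. and Fisher, L. (1990). Continual reassessment method: a practical design for phase 1 clinical trials in cancer. *Biometrics* 46, 33–48.

Shen, L. Z. and O'Quigley, J. (1996). Consistency of continual reassessment method under model misspecification. *Biometrika* 83, 395–405.

Wages, N. A., Conaway, M. R. and O'Quigley, J. (2011). Dose-finding design for multi-drug combinations. *Clin. Trials* 8, 380–389.

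## Supplementary Materials

Let $N_x(t)$ be the number of the first $t$ patients treated at $x$. The Bernoulli Kullback–Leibler divergence is $K(p,q)=\int_p^q\frac{u-p}{u(1-u)}\,du$. Hence, for $p,q\in[\theta_0-\delta,\theta_0+\delta]$,
$$\frac{(p-q)^2}{2v_{\max}}\le K(p,q)\le\frac{(p-q)^2}{2v_{\min}}.\tag{2}$$

### S1 Proof of Theorem 1

We construct a law $Q$ for the trial that is always close to two of the scenarios. Put $s=1/j$.

After $t$ patients, let $A_t$ and $B_t$ be the corners of $J$ with the smallest and second smallest counts, with ties broken in a fixed way. Define
$$G_t=N_{B_t}(t)-N_{A_t}(t),\qquad \tau=\min\{t:t+G_t\ge n\}.$$
Then $1\le\tau\le n$. Since $G_t$ increases by at most one per patient, $\tau+G_\tau\le n+1$.

Write $A=A_\tau$ and $B=B_\tau$. Every corner other than $A$ has count at least $N_B(\tau)$ at time $\tau$. Therefore
$$jN_B(\tau)\le\tau+G_\tau\le n+1,\qquad N_A(\tau)+(n-\tau)\le N_B(\tau).\tag{3}$$

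Under $Q$, the design is unchanged and the toxicity probabilities are as follows. The minus sign applies inside $J$ and the plus sign outside.

- A combination that is not a corner has probability $\theta_0\pm\delta$.
- A corner has probability $\theta_0\pm(\delta-s\Delta)$.
- As an exception, patients after time $\tau$ who receive $B$ have probability $\theta_0\pm(\gamma+s\Delta)$.

Let $P_x$ be the law of the trial under $R^{J,x}$. For each patient, the probabilities under $Q$ and $P_x$ differ by $0$, $s\Delta$ or $(1-s)\Delta$. If $x=B$, the difference exceeds $s\Delta$ only for patients at $B$ up to time $\tau$. If $x=A$, it does so only for patients at $A$ up to time $\tau$ and for patients after time $\tau$. In both cases there are at most $(n+1)s$ such patients, by (3).

Write $\log(dQ/dP_x)=K_x+M_x$, where $K_x$ is the sum of the $n$ conditional divergences. On the event $x\in\{A,B\}$, (2) gives
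$$K_x\le\frac{\Delta^2}{2v_{\min}}\{ns^2+(n+1)s(1-2s)\}\le(n+1)\,\kappa(j)\frac{\Delta^2}{2v_{\min}}.$$
Under $Q$, the remainder $M_x$ is a sum of $n$ martingale differences, each with variance at most $\eta^2$. Chebyshev's inequality gives $Q\{M_x>\eta\sqrt{2jn}\}\le1/(2j)$.

The recommendation cannot equal both $A$ and $B$. So for some corner $x$, the event $F=\{x\in\{A,B\},\ \hat x\ne x\}$ has $Q(F)\ge1/j$. The event $F'=F\cap\{M_x\le\eta\sqrt{2jn}\}$ then has $Q(F')\ge1/(2j)$. The theorem follows from $P_x(F')=E_Q(e^{-K_x-M_x};F')$. ∎

### S2 Proof of Lemma 2

*Part 1.* The combination $x_t$ was open when it was chosen. Its openness depends only on the other flags, which have not changed. So it is still open, and its new flag conflicts with no other flag. The claim follows by induction.

*Part 2.* By induction, all combinations other than $x_t$ are flagged or untried, so their evidence is non-negative. If $x_t$ is unflagged, then $e_{x_t}\le0$ and it is kept. Thus a combination is left only when it is flagged, and it keeps that flag until it is used again.

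*Part 3.* Every open combination has evidence at least $\Lambda_t>0$ and is therefore flagged. This includes $x_t$, so all tried combinations are flagged.

An inner corner of $J_t$ is flagged low, and it is open by part 1. An outer corner has no low flag above it. Everything below it lies in $J_t$, which contains no high flag. So it is open, hence flagged, and its flag is high.

Conversely, an open combination flagged low is maximal in $J_t$. An open combination flagged high lies outside $J_t$, so it lies at or above an outer corner. That corner is flagged high, so the two coincide.

*Part 4.* Suppose $Y_t=1$ and $x_{t+1}\ne x_t$, so that $x_t$ is flagged. If the flag were low, then $x_t$ would already have been flagged low before patient $t$, with larger evidence. The open set would be unchanged and $x_t$ would be kept. So the flag is high, and nothing above $x_t$ is open. The case $Y_t=0$ is symmetric.

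For the last statement, suppose that an untried $x$ is chosen while some $v<x$ is untried. Nothing below $v$ is flagged high, because $x$ is open. By induction nothing above $v$ has been tried. So $v$ is open and untried, which contradicts the minimality of $x$. ∎

### S3 Proof of Theorems 3 and 5

Fix $R\in\mathcal S$. Put $\mu=m$ for Theorem 3 and $\mu=\max(3,m_R)$ for Theorem 5.

A flag is *true* if it is a low flag on a low combination or a high flag on a high combination. Otherwise it is *false*, so every flag on an MTC is false. Similarly, a corner is *true* if it is inner and low, or outer and high, and is *false* otherwise.

Give weight $\omega(x)=1$ to each MTC and $\omega(x)=2$ to every other combination. The *side* of $x$ with respect to a contour means whether $x$ lies inside or outside it.

#### Step 1: Geometry of contours

**Lemma 10.** *Let $J$ and $J'$ be contours.*

*(a) The number of true corners of $J$ is at most $\mu-1$ times the total weight of its false corners.*

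*(b) The number of corners of $J$ that keep their side in $J'$ but are not corners of $J'$ is at most $\mu-1$ times the number of corners of $J$ that change side.*

*Proof.* Every contour has a false corner. Indeed, let $z$ be an MTC. If $z\in J$, an inner corner at or above $z$ is not low. If $z\notin J$, an outer corner at or below $z$ is not high. This proves (a) for $\mu=m$.

If $J'\ne J$, some corner of $J$ changes side. One can take a minimal element of $J'\setminus J$ or a maximal element of $J\setminus J'$. This proves (b) for $\mu=m$.

Now consider a two-agent grid. Let $x=(i,j)$ be an inner corner, and suppose $y=(i+1,j)$ is in the grid. Let $w=(i+1,j')$, where $j'$ is the least index for which this combination lies outside $J$. Then $w$ is an outer corner and $w\le y$. Associate $w$ with $x$, and do the same for $y=(i,j+1)$ with the coordinates exchanged.

Each row and each column contains at most one inner corner. So each outer corner is associated with at most two inner corners.

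If $x$ lies in $J'$ but is not maximal there, then one of these combinations $y$ lies in $J'$. The associated corner $w$ then lies in $J'$ as well, so it changes side. Outer corners are handled by reversing the order. Thus (b) holds with the factor $2\le\mu-1$.

For (a), let $J'$ consist of all low combinations together with the MTCs in $J$. This is a contour with at most $m_R$ corners, one of which is false. The true corners of $J$ keep their side in $J'$. The corners that change side are exactly the false corners of weight 2. Let $f$ be their number.

By the bound just proved, $J$ has at most $m_R-1+2f$ true corners. If $f=0$, (a) follows because $J$ has a false corner. If $f\ge1$, it follows from $\mu-1+2f\le2f(\mu-1)$, which holds for $\mu\ge3$. ∎

#### Step 2: A deterministic inequality

Fix a history of $n$ patients for which $x_{n+1}$ is not an MTC. For a low $x$, put $g_x=L_x^-$. For a high $x$, put $g_x=L^+_x$. Write $g_x(t)$ and $e_x(t)$ for the values after $t$ patients.

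For each tried $x$, list its flags after its 1st, 2nd, …, $N_x(n)$th observation, omitting the occasions when it is unflagged. Divide the list into maximal runs of equal flags, called *stretches*, numbered $1,\dots,p$.

In stretch $i$, let $u_i$ be an observation number at which the evidence is largest. There is one exception: for the last stretch of an MTC, take $u_p=N_x(n)$. This observation belongs to that stretch by Lemma 2(2). The *height* $h_i>0$ is the evidence after $u_i$ observations. Put $u_0=h_0=0$.

Call a stretch *counted* if it is false or is not the last one. Let $H_x$ be the sum of the heights of the counted stretches of $x$, with $H_x=0$ if $x$ is untried.

**Lemma 11.** *For such a history,*
$$\sum_{x\text{ not an MTC}}g_x(n)\le k\eta+(\mu-1)\sum_x\omega(x)H_x.$$

*Proof.* For $\ell\ge0$, let $X_\ell$ be the set of low or high $x$ with $g_x(n)>\ell+\eta$. Let $W_\ell$ be the total weight of the counted stretches of height greater than $\ell$, where a stretch has the weight of its combination. It suffices to prove $|X_\ell|\le(\mu-1)W_\ell$ and integrate over $\ell$.

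Assume that $X_\ell$ is non-empty, and let $T=\{t\le n:\Lambda_t>\ell\}$. By Lemma 2(3), at each $t\in T$ all corners of $J_t$ have evidence greater than $\ell$.

Take $x\in X_\ell$, and let $t_x<n$ be the last time with $x_{t_x+1}=x$. Then $g_x(t_x)>\ell$. So $t_x\in T$, and $x$ is a true corner of $J_{t_x}$. It carries its true flag from $t_x$ to $n$, so it stays on the same side of $J_t$ for all later $t\in T$.

Put $t^*=\max T$. Each $x\in X_\ell$ is therefore of one of two kinds.

1. For some consecutive times $t<t'$ in $T$, $x$ is a corner of $J_t$ that keeps its side in $J_{t'}$ but is not a corner of $J_{t'}$.
2. It is a true corner of $J_{t^*}$.

For the first kind, consider a corner $w$ of $J_t$ that changes side in $J_{t'}$. It has opposite flags at $t$ and $t'$. So its stretch at time $t$ is not its last, has height greater than $\ell$, and is over before $t'$. Different pairs $(w,t)$ give different stretches. By Lemma 10(b), the number of combinations of the first kind is at most $\mu-1$ times the part of $W_\ell$ due to stretches that are over before $t^*$.

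For the second kind, consider a false corner $w$ of $J_{t^*}$. Its stretch at time $t^*$ is false, so it is counted, and it was not used above. By Lemma 10(a), it remains to show that its height exceeds $\ell$. This is immediate unless $w$ is an MTC and the stretch is its last.

In that case, let $t\ge t^*$ be the first time with $x_{t+1}\ne w$. We have $t\le n$, because $x_{n+1}$ is not an MTC. Between $t^*$ and $t$, only the data at $w$ can change. At time $t$, $w$ is flagged, and its flag is the same as at $t^*$ because the stretch is its last.

The open set at $t$ is therefore the same as at $t^*$, and $x_{t+1}$ still has evidence greater than $\ell$. Hence $t\in T$, which forces $t=t^*$. So $w$ is not chosen at time $t^*$. At later times up to $n$ we have $\Lambda_t\le\ell<e_w$, so it is not chosen then either. Its height is thus $e_w(n)=e_w(t^*)>\ell$. ∎

#### Step 3: Scores

Put $s=1/\mu$. Give the $u$th observation $Y$ at $x$ a score $\xi$, as follows.

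- **If $x$ is an MTC** and $u_{i-1}<u\le u_i$, let $\xi=(1-s)\lambda_\pm(Y)$, with the sign given by the flag of stretch $i$. For $u>u_p$, or if there are no stretches, use $(1-s)\lambda_-(Y)$.
- **If $x$ is high**, let $\xi=-s\lambda_+(Y)+2(1-s)\lambda_-(Y)$ when $u_{i-1}<u\le u_i$ for a false stretch $i$. Otherwise let $\xi=-s\lambda_+(Y)$.
- **If $x$ is low**, use the previous rule with $\lambda_+$ and $\lambda_-$ exchanged.

Consider the statistic $L_x^\pm$ that corresponds to the flag of stretch $i$. It equals $h_i$ after $u_i$ observations. By (1), after $u_{i-1}$ observations it is at most
$$-h_{i-1}-\eta'u_{i-1}.\tag{4}$$
So it rises by at least $h_{i-1}+h_i$ over this interval.

It follows that the scores at an MTC sum to at least $(1-s)H_x$. At any other $x$, each counted stretch is false or is followed by a false stretch. So the scores there sum to at least $-sg_x(n)+2(1-s)H_x$.

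Since $s(\mu-1)=1-s$, Lemma 11 shows that the scores of the $n$ patients satisfy
$$\sum_{t=1}^n\xi_t\ge-sk\eta.\tag{5}$$

#### Step 4: Exponential moments

Let $\mathcal E=\kappa(\mu)\Delta^2/(2v_{\max})$. We claim that each form of score satisfies $E(e^\xi)\le e^{-\mathcal E}$ when $Y$ has mean $R(x)$. Write $E_p$ for expectation when $Y$ has mean $p$, and put
$$\rho_\pm=E_{\theta_0\pm\gamma}\,e^{(1-s)\lambda_\pm}=\sum_yB(y;\theta_0\pm\gamma)^sB(y;\theta_0\pm\delta)^{1-s}.$$

Let $q$ be the mean of the distribution proportional to the summands. It lies between $\theta_0\pm\gamma$ and $\theta_0\pm\delta$. By (2),
$$-\log\rho_\pm=sK(q,\theta_0\pm\gamma)+(1-s)K(q,\theta_0\pm\delta)\ge\frac{s(1-s)\Delta^2}{2v_{\max}}=\mathcal E.$$

For an MTC, the monotonicity of $\lambda_\pm$ gives $E(e^\xi)\le\rho_\pm$.

For a high $x$, both forms of score decrease in $y$, so the worst case is $R(x)=\theta_0+\delta$. In that case $E_{\theta_0+\delta}\,e^{-s\lambda_+}=\rho_+$. Using (1) and the monotonicity of $\lambda_-$, we also have
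$$E_{\theta_0+\delta}\,e^{-s\lambda_++2(1-s)\lambda_-}=E_{\theta_0+\gamma}\,e^{(1-s)(\lambda_++2\lambda_-)}\le E_{\theta_0+\gamma}\,e^{(1-s)\lambda_-}\le\rho_-.$$
Low combinations are symmetric, and the claim follows.

#### Step 5: Conclusion

The scores depend on the history through its *pattern*, which records the first flag and the numbers $u_1<\dots<u_p$ for each combination.

Fix a pattern in advance and use it to score any history. The form of $\xi_t$ is then known before $Y_t$ is observed. By Step 4, $\exp(\xi_1+\dots+\xi_t+t\mathcal E)$ is a supermartingale. So, for that pattern, (5) has probability at most $\exp(sk\eta-n\mathcal E)$.

By (4), and because each observation changes $L^\pm_x$ by at most $\eta$, we have $u_i\ge(1+\eta'/\eta)u_{i-1}$. Hence
$$p\le p_n:=1+\frac{\log n}{\log(1+\eta'/\eta)}.$$
At most $\{2(n+1)^{p_n}\}^k$ patterns can therefore occur.

Every history in which $x_{n+1}$ is not an MTC satisfies (5) for its own pattern. A union bound gives
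$$\mathrm{pr}(x_{n+1}\text{ is not an MTC})\le\{2e^{\eta}(n+1)^{p_n}\}^ke^{-n\mathcal E},$$
which proves both theorems. ∎

### S4 Proof of Theorem 6

Generate an independent infinite sequence of outcomes for each combination in advance. Let $z$ be an MTC. By symmetry, we may assume that $d(x)=E\{\lambda_+(Y)\}>0$. Then $R(x)>\theta_0+\gamma$, so $x\not\le z$.

For $u\ge z$, the process $\exp(L_u^-)$ along the outcome sequence of $u$ is a non-negative supermartingale starting at one. The same holds for $\exp(L^+_v)$ when $v\le z$.

Let $M\ge0$ be the supremum of all values taken by these $L_u^-$, for $u\ne x$, and by these $L_v^+$. At most $k+1$ processes are involved. Ville's inequality gives $\mathrm{pr}(M>y)\le(k+1)e^{-y}$, so $E(M)\le1+\log(k+1)$. Also, $M$ is independent of the outcomes at $x$.

Whenever $x$ is chosen, $L_x^+\le M$. To see this, consider three cases.

- If $z$ is open, then $e_x\le e_z\le M$.
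- If some $v<z$ is flagged high, a minimal such $v$ is open. So $e_x\le L_v^+\le M$.
- If some $u>z$ is flagged low, a maximal such $u$ is open. If $u\ne x$, then $e_x\le L_u^-\le M$. If $u=x$, then $L_x^+<0$.

So $x$ is never used after $L^+_x$ first exceeds $M$. By Wald's identity, the expected number of observations needed for this is at most $\{E(M)+\eta\}/d(x)$.

Finally, for a high $x$, (2) gives $d(x)\ge K(\theta_0+\delta,\theta_0+\gamma)\ge\Delta^2/(2v_{\max})$. Low combinations are symmetric. ∎

### S5 Proof of Theorem 7

A pair $(\mathcal O,j)$ determines an order-scenario $(I,z)$ and recommends $z$. Relative to the constant model $\theta_0$, its log-likelihood is
$$S(I,z)=\sum_{x\in I}L_x^-+\sum_{x\notin I\cup\{z\}}L^+_x\ \le\ U-e_z,\qquad U=\sum_xe_x.$$
For a covering set, every order-scenario occurs. By induction, assume that the data so far were generated by the frontier rule, so that Lemma 2 applies.

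Suppose that $z$ is open and that all other tried combinations are flagged. Let $I\cup\{z\}$, with $z\notin I$, be the smallest contour containing $z$ and the combinations flagged low. Because $z$ is open, $(I,z)$ is an order-scenario. By Lemma 2(1) and the openness of $z$, it agrees with every flag away from $z$. Hence $S(I,z)=U-e_z$.

If the current combination is unflagged, it is open and has the smallest evidence of all combinations. So it maximises $S$, and both designs keep it.

Otherwise all tried combinations are flagged, and the best log-likelihood for each open $z$ is $U-e_z$. Suppose that $z$ is not open, say because some $u>z$ is flagged low. Choose $u$ maximal, so that it is open. Every $(I,z)$ places $u$ outside $I$, and $L^+_u<0$. Therefore
$$S(I,z)\le U-(L_u^--L_u^+)<U-e_u.$$
The case of a high flag below $z$ is symmetric. Thus the likelihood maximisers recommend exactly the open combinations with the smallest evidence. ∎

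### S6 Proofs of Theorem 8 and Proposition 9

*Theorem 8.* We use the standard flow argument for covering an acyclic graph by paths. Form a directed graph on the contours, with an arc $I\to I\cup\{z\}$ for each order-scenario. Orderings are the paths from $\emptyset$ to $\mathcal D$. A covering set is a set of such paths that uses every arc.

Describe a contour by its heights $c\ge y_1\ge\dots\ge y_r\ge0$, and put $y_0=c$ and $y_{r+1}=0$. Outer corners correspond to the indices $1\le i\le r$ with $y_{i-1}>y_i$. Inner corners correspond to those with $y_i>y_{i+1}$. So the *excess* of a contour, meaning its out-degree minus its in-degree, is
$$\mathbb 1(y_1<c)-\mathbb 1(y_r>0).$$

The excess is positive exactly on the set $\mathcal V$ of contours contained in the lowest $(r-1)\times(c-1)$ subgrid, where it equals one. There are $M=\binom{r+c-2}{r-1}$ such contours.

No arc enters $\mathcal V$ from outside. Summing the excesses over $\mathcal V$ therefore shows that exactly $M$ arcs leave it. Each ordering uses only one of these arcs, so at least $M$ orderings are needed.

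Conversely, start at a contour with positive excess and follow arcs until none is available. The path ends at a contour with negative excess. Deleting its arcs lowers the total positive excess by one. After $M$ repetitions, all excesses are zero, and an acyclic graph with this property has no arcs. Extending each of the $M$ paths to run from $\emptyset$ to $\mathcal D$ gives a covering set. ∎

*Proposition 9.* The inner corners and the outer corners form two disjoint antichains. A product of chains can be partitioned into chains that each pass through consecutive levels and are symmetric about the middle level (de Bruijn et al., 1951).

Each such chain contains at most two corners, and at most one if it is a singleton. Two adjacent central levels attain this bound on every chain, and they are the two largest levels. Hence $m$ is at most the sum of their sizes. Equality holds for the contour consisting of the lower of these two levels and everything below it. ∎
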